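\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}

\newtheorem{pr}{Proposition}
\newtheorem{lm}{Lemma}
\newtheorem{theor}{Theorem}
\newtheorem{co}{Corollary}
\newtheorem{prob}{Problem}

\def\Proof{\noindent{\sl Proof.}\ }
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\ct}{\operatorname{ct}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\kk}{\bar k}
\newcommand{\e}{\varepsilon}

\title{Wild automorphisms of free Poisson algebras\\ in any number of variables}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $P_n$ be the free Poisson algebra in $n$ variables over a field $k$.
We prove that if $k$ is finite then $P_n$ has wild automorphisms for every
$n\geq 2$. For $n\geq 3$ the group $\Aut P_n$ even has an infinite
elementary abelian quotient in which all tame and all polynomial
automorphisms become trivial. Over an arbitrary field we show that
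automorphisms of $P_2$ are given by ordinary polynomials with central
coefficients, and that all of them are tame exactly when the
characteristic is zero.
\end{abstract}

\noindent {\bf Mathematics Subject Classification (2020):} Primary
17B63, 17B40; Secondary 14R10, 17B50, 17A36.

\noindent {\bf Key words:} Poisson algebras, wild automorphisms, finite
fields, transfer.

\section{Introduction}

\hspace*{\parindent}
In two variables, neither polynomial algebras \cite{Jung,Kulk} nor free
associative algebras \cite{Czer,Makar} have wild automorphisms, and by a
theorem of P.\,Cohn \cite{Cohn} free Lie algebras have none in any finite
rank. In three variables and characteristic zero the Nagata and the Anick
automorphisms are wild \cite{SU,UAnick}. S.\,Kuroda \cite{Kuroda} recently
extended the first of these results to characteristic $p\geq 7$. For
polynomial and free associative algebras in four or more variables the
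question is open (see \cite{UMet2}). Wild automorphisms in all ranks are
known for some smaller varieties, for instance for free metabelian Lie and
associative algebras \cite{UMet}.

Let $P_n$ be the free Poisson algebra in $n$ variables.
L.\,Makar-Limanov, U.\,Turusbekova, and U.\,Umirbaev \cite{MLTU} proved
that in characteristic zero all automorphisms of $P_2$ are tame. Other
proofs were given in \cite{MLUFrei,MLS,UEnv}, and an analogue for free
Poisson fields in \cite{MLUField}, always in characteristic zero. A wild
automorphism of a polynomial algebra extends to a wild automorphism of the
free Poisson algebra, and I.\,Shestakov and Z.\,Zhang \cite{SZ} found a
wild automorphism of $P_3$ which does not arise in this way. As far as we
know, no wild automorphism of $P_n$ with $n\geq 4$ was known over any
field.

Our main result is that over every finite field $P_n$ has wild
automorphisms for all $n\geq 2$. For $n\geq 3$ we construct infinitely
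many independent homomorphisms $\Aut P_n\to\F_p$ which vanish on the tame
automorphisms and on the automorphisms coming from the polynomial algebra.
They are transfer maps for the action of $\Aut P_n$ on the generating
tuples of certain finite simple Poisson algebras.

The idea of detecting wildness by an action on a finite set is due to
S.\,Maubach \cite{Maubach1,Maubach2}, who proposed to use the sign of the
permutation of $\F_q^n$ induced by a polynomial automorphism. It was shown
in \cite{MW} that the Nagata automorphism cannot be detected by the
permutation it induces over a finite field. Characters of tame polynomial
groups over finite fields are studied in \cite{BS}.

In Section 2 we construct the finite Poisson algebras and the transfer
maps. Section 3 contains a lemma on differentials. In Section 4 we prove
the main result, extend the theorem of \cite{MLTU} to arbitrary fields, and
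strengthen the theorem of \cite{SZ}. Together these results decide whether
$P_n$ has wild automorphisms whenever $n\leq 3$ or the field is finite.
We do not settle the case of $n\geq 4$ variables over an infinite field.

\section{Finite simple Poisson algebras}

\hspace*{\parindent}
By a {\em Poisson algebra} we mean a commutative associative algebra with
$1$ and with a Lie bracket $\{\,,\}$ such that every map
$\ad_a=\{a,\cdot\}$ is a derivation of the product. Subalgebras, ideals,
homomorphisms, and derivations of Poisson algebras respect both
operations. In characteristic $p$ every $p$th power is central, that is,
$\{a^p,b\}=0$ for all $a,b$.

Let $L$ be the free Lie algebra over $k$ on $x_1,\ldots,x_n$, and let
$e_1,e_2,\ldots$ be a homogeneous basis of $L$ with $e_i=x_i$ for
$i\leq n$. The free Poisson algebra $P=P_n=P\langle x_1,\ldots,x_n\rangle$
is the polynomial algebra $k[e_1,e_2,\ldots]$ with
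$\{e_i,e_j\}=[e_i,e_j]$. An automorphism is {\em elementary} if it sends
one generator $x_i$ to $\alpha x_i+f$, where $\alpha\in k^*$ and $f$ does
not involve $x_i$, and fixes the other generators. Products of elementary
automorphisms are {\em tame}, and all other automorphisms are {\em wild}.
Every automorphism of $k[x_1,\ldots,x_n]$ extends uniquely to $P$. We call
these extensions {\em polynomial} automorphisms. Maps are composed from
right to left.

In the rest of this section $k$ is a finite field of characteristic $p$
with $q$ elements and $\kk$ is its algebraic closure. For a $k$-algebra
$A$ we put $\bar A=\kk\otimes A$ and denote by $\Phi$ the map
$\lambda\otimes a\mapsto\lambda^q\otimes a$ of $\bar A$. We keep the same
letter for a $k$-linear map and for its $\kk$-linear extension.

Call a finite dimensional Poisson algebra $A$ over $k$ or $\kk$
{\em truncated} if there is a homomorphism of associative algebras $\e$
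from $A$ to the ground field such that $a^p=\e(a)^p$ for all $a\in A$.
The map $\e$ is unique, so it is preserved by automorphisms.

Let $A$ be a truncated algebra over $k$, let $G=\Aut A$, and let $\chi$ be
a homomorphism from $G$ to the additive group $\F_p$. The set $X$ of
surjective homomorphisms $P\to A$ is finite. The group $G$ acts on it
freely from the left, and $\Aut P$ acts from the right. Choose
representatives $\theta_1,\ldots,\theta_r$ of the $G$-orbits. For
$\varphi\in\Aut P$ we have $\theta_i\varphi=g_i\theta_{i'}$, where
$g_i\in G$ and $i\mapsto i'$ is a permutation. Define the {\em transfer}
\begin{equation}\label{transfer}
\Theta(\varphi)=\sum_{i=1}^r\chi(g_i).
\end{equation}

\begin{pr}\label{pr1}
The map $\Theta:\Aut P\to\F_p$ does not depend on the representatives. It
is a homomorphism, and it vanishes on all tame automorphisms.
\end{pr}
\Proof If $\theta_i$ is replaced by $d_i\theta_i$ with $d_i\in G$, then
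$g_i$ is replaced by $d_ig_id_{i'}^{-1}$ and the sum (\ref{transfer}) does
not change. If $\theta_i\psi=\tilde g_i\theta_{i^*}$, then
$\theta_i\varphi\psi=g_i\tilde g_{i'}\theta_{(i')^*}$. Hence
$\Theta(\varphi\psi)=\Theta(\varphi)+\Theta(\psi)$.

The automorphism $x_i\mapsto\alpha x_i$ has order prime to $p$, so it lies
in the kernel. Let $\psi$ be an elementary automorphism $x_i\mapsto x_i+f$.
It commutes with the translation $\tau:x_i\mapsto x_i+1$, which has order
$p$. The function $\theta\mapsto\e\theta(x_i)$ is constant on $G$-orbits,
and it increases by $1$ when $\theta$ is replaced by $\theta\tau$. Thus
$\langle\tau\rangle$ permutes the $G$-orbits freely, and we can choose
representatives of the form $\theta_j\tau^l$, where $0\leq l<p$. If
$\theta_j\psi=g_j\theta_{j'}\tau^m$, then
$\theta_j\tau^l\psi=g_j\theta_{j'}\tau^{m+l}$ for all $l$. Consequently,
$\Theta(\psi)=p\sum_j\chi(g_j)=0$. $\Box$

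\medskip
It remains to find algebras with a nonzero transfer. We build them from
two families.

1) Let $H_m$ be the algebra $k[y_1,z_1,\ldots,y_m,z_m]/(y_i^p,z_i^p)$ with
\[
\{y_i,z_j\}=\delta_{ij},\qquad \{y_i,y_j\}=\{z_i,z_j\}=0.
\]
Here $\ad_{y_i}=\partial/\partial z_i$ and
$\ad_{z_i}=-\partial/\partial y_i$.

2) Let $E=\F_{p^2}\subset\kk$ and fix $\zeta\in E\setminus\F_p$. For a
finite dimensional $\F_p$-space $M$ with dual space $M^*$ put
\[
\Gamma=(E\otimes_{\F_p}M)\oplus M^*,\qquad
\omega\big((a,\alpha),(b,\beta)\big)=\beta(a)-\alpha(b)\in E,
\]
where $\alpha$ and $\beta$ are extended by $E$-linearity. If
$0\neq c\in\Gamma$ then $\omega(c,\cdot)\neq 0$. We identify $M$ with
$1\otimes M\subset\Gamma$. Let $\bar B$ be the Poisson algebra over $\kk$
with the basis $t^a$, $a\in\Gamma$, and the operations
\[
t^at^b=t^{a+b},\qquad \{t^a,t^b\}=\omega(a,b)\,t^{a+b}.
\]
Brackets of this kind were studied by R.\,Block \cite{Block}. Our choice
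of $\Gamma$ was suggested by S.\,Skryabin's classification of Hamiltonian
forms \cite{Skryabin}, but we do not use that classification.

\begin{lm}\label{l1}
Let $C$ be a Poisson algebra and let $U$ be a subspace of $C\otimes H_m$
closed under products and brackets with the elements of $H_m$. Then
$U=C'\otimes H_m$ for a subspace $C'$ of $C$. The same is true over $\kk$.
\end{lm}
\Proof It is enough to see that multiplications and partial derivatives
generate the algebra of all linear operators on $H_m$. Multiply by
$\prod(y_iz_i)^{p-1}$ and then differentiate $p-1$ times in each variable.
Up to a nonzero factor this is the projection onto the constant term.
Preceding it by derivatives and following it by multiplications by
monomials, we obtain nonzero multiples of all matrix units. $\Box$

\medskip
Put $\mathcal A=\bar B\otimes\bar H_m$. This algebra is truncated, with
$\e(t^a)=1$ and $\e(y_i)=\e(z_i)=0$. It has a basis of {\em monomials}
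$t^av$, where $v$ is a monomial of $H_m$. For $b\in\Gamma$ put
$\partial_bf=t^{-b}\{f,t^b\}$, so that
$\partial_b(t^av)=\omega(a,b)t^av$.

\begin{lm}\label{l2}
The Poisson algebra $\mathcal A$ is simple.
\end{lm}
\Proof By Lemma \ref{l1}, a nonzero ideal has a nonzero intersection with
$\bar B$. This intersection is invariant under the diagonal operators
$\partial_b$, whose common eigenspaces in $\bar B$ are the lines
$\kk t^a$. Hence it contains an invertible element $t^a$. $\Box$

\medskip
We now recover the finite group $M$ from the algebra $\mathcal A$. Denote
by $\Lambda$ the set of linear functions $\e(\{\cdot,w\})$ on
$\mathcal A$, where $w$ runs over the elements for which there exists
$u\in\mathcal A$ with $\e(u)=1$ such that
\begin{gather}
\ad_w^p-u^{-1}\ad_u\in\ad\mathcal A,\label{ca}\\
\e(\ad_f^p\,u)=\e(\{f,w\})^p\quad\mbox{for all }f\in\mathcal A.\label{cb}
\end{gather}
Let $g$ be a ring automorphism of $\mathcal A$ which preserves the bracket
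and restricts to an automorphism of $\kk$. Then $g\e=\e g$, and $g$
preserves (\ref{ca}) and (\ref{cb}). So $g$ acts on $\Lambda$ by
$\ell\mapsto g\ell g^{-1}$, and it sends $\e(\{\cdot,w\})$ to
$\e(\{\cdot,gw\})$.

\begin{pr}\label{pr2}
The map $a\mapsto\ell_a=\e(\{\cdot,t^a\})$ is an additive bijection of $M$
onto $\Lambda$.
\end{pr}
\Proof By the Leibniz identity, a function $\e(\{\cdot,w\})$ is determined
by its values at the elements $t^b,y_i,z_i$. We have
$\ell_a(t^b)=\omega(b,a)$ and $\ell_a(y_i)=\ell_a(z_i)=0$. Thus our map is
additive and injective.

Let $\ct(f)$ be the coefficient of the monomial $1$ in $f$. For a linear
operator $D$ put $\kappa_b(D)=\ct(t^{-b}D(t^b))$. Then
$\kappa_b(\ad_f)=\ct(\partial_bf)=0$. If $f=t^cv$ is a monomial, then
$\ad_f(t^b)=\omega(c,b)ft^b$, and therefore
\begin{equation}\label{mon}
\ad_f^p(t^b)=\omega(c,b)^pf^pt^b=\e(\{f,t^b\})^p\,t^b.
\end{equation}
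Jacobson's formula \cite[Chapter V, \S7]{Jacobson} says that
$(D+D')^p-D^p-D'^p$ is a Lie polynomial in $D$ and $D'$. Hence the map
$f\mapsto\ad_f^p$ is additive modulo $\ad\mathcal A$, and (\ref{mon})
gives
\begin{equation}\label{k1}
\kappa_b(\ad_w^p)=\e(\{w,t^b\})^p\quad\mbox{for all }w\in\mathcal A.
\end{equation}

For $f\in\mathcal A$ denote by $f_a$ the coefficient of $t^a$ in $f$. If
$\e(u)=1$ then $u^{-1}=u^{p-1}$, and
\[
\kappa_b(u^{-1}\ad_u)=\ct(u^{p-1}\partial_bu)
=\sum_{a_1+\ldots+a_p=0}u_{a_1}\cdots u_{a_p}\,\omega(a_p,b).
\]
The $p$ cyclic shifts of a nonconstant tuple $(a_1,\ldots,a_p)$ together
contribute a multiple of $\omega(a_1+\ldots+a_p,b)=0$. Only the constant
tuples remain, so
\begin{equation}\label{k2}
\kappa_b(u^{-1}\ad_u)=\sum_{a\in\Gamma}u_a^p\,\omega(a,b).
\end{equation}

Suppose that $w$ and $u$ satisfy (\ref{ca}) and (\ref{cb}), and let
$\ell=\e(\{\cdot,w\})$. Since $\ad_{y_i}^p=\ad_{z_i}^p=0$, condition
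(\ref{cb}) gives $\ell(y_i)=\ell(z_i)=0$. Put $f=t^b$ in (\ref{cb}) and
apply $\kappa_b$ to (\ref{ca}). We get
\[
\sum_au_a\,\omega(b,a)^p=\ell(t^b)^p=\sum_au_a^p\,\omega(b,a).
\]
As $\omega$ takes values in $\F_{p^2}$, the right sum is the $p$th power
of the left one. Consequently, $\ell(t^b)\in\F_p$ for all $b$. The
function $b\mapsto\ell(t^b)=\sum_aw_a\omega(b,a)$ is additive on $\Gamma$
and $E$-linear on $E\otimes M$. Since its values lie in $\F_p$, it
vanishes on $E\otimes M$, and it equals $\omega(\cdot,a)$ for some
$a\in M$. Thus $\ell=\ell_a$.

Conversely, let $a\in M$. Then $\omega(b,a)\in\F_p$ and
$\omega(b,\zeta a)=\zeta\omega(b,a)$ for all $b$. Choose
$\alpha,\beta\in E$ with $\alpha+\beta\zeta=0$ and
$\alpha+\beta\zeta^p=1$, and put
\[
w=t^a,\qquad u=1+\alpha(t^a-1)+\beta(t^{\zeta a}-1).
\]
The first equation gives $\e(\{\cdot,u\})=0$. By Jacobson's formula both
sides of (\ref{cb}) are then additive and $p$-semilinear in $f$. For a
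monomial $f$, equality (\ref{cb}) follows from (\ref{mon}) and the second
equation.

A direct check shows that $u^{-1}\ad_u$ is a derivation of the Poisson
algebra $\mathcal A$. Hence so is $D=\ad_w^p-u^{-1}\ad_u$. It vanishes on
$\bar H_m$ and preserves $\bar B$, so
$D(t^b)=\sum_c\delta_c(b)t^{b+c}$ with additive functions $\delta_c$.
Since $\alpha^p+\beta^p\zeta=(\alpha+\beta\zeta^p)^p=1$, formulas
(\ref{k1}) and (\ref{k2}) give $\delta_0(b)=\kappa_b(D)=0$. Applying $D$
to $\{t^b,t^{b'}\}$ we find
\[
\delta_c(b)\,\omega(c,b')=\delta_c(b')\,\omega(c,b).
\]
For $c\neq0$ this means that $\delta_c=d_c\,\omega(c,\cdot)$ with
$d_c\in\kk$. Therefore $D=\ad_d$, where $d=\sum_{c\neq0}d_ct^c$. This
proves (\ref{ca}), and so $\ell_a\in\Lambda$. $\Box$

\begin{pr}\label{pr3}
For every sufficiently large $N$ there exist a truncated algebra $A=A_N$
over $k$ with generators $a_1,a_2,a_3$, an element
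$h\in P\langle x_1,x_2\rangle$, an action $\mu\mapsto\sigma_\mu$ of the
additive group of $k$ on $A$, and a homomorphism $\chi:\Aut A\to\F_p$ such
that
\begin{itemize}
\item[(i)] $\bar A$ is simple, and $\dim A_N$ is strictly increasing in $N$;
\item[(ii)] $\sigma_\mu$ fixes $a_1$ and $a_2$,
$\sigma_\mu(a_3)=a_3+\mu h(a_1,a_2)$, and $\e(a_3)=\e(h(a_1,a_2))=0$;
\item[(iii)] $\chi(\sigma_1)=1$;
\item[(iv)] if $g^{-1}\Phi g=\sigma_\mu\Phi$ for some $g\in\Aut\bar A$,
then $\mu=0$.
\end{itemize}
\end{pr}
\Proof Fix an $\F_p$-linear map $\pi:\kk\to\F_p$ with $\pi(1)=1$. Take
$M=k^2\oplus E^2$, considered as a space over $\F_p$, and define commuting
operators on it by
\[
\sigma_\mu=\begin{pmatrix}1&\mu\\0&1\end{pmatrix}\oplus
\begin{pmatrix}1&\pi(\mu)\\0&1\end{pmatrix}\quad(\mu\in k),\qquad
\gamma=\begin{pmatrix}1&0\\0&1\end{pmatrix}\oplus
\begin{pmatrix}\zeta&1\\0&\zeta\end{pmatrix}.
\]
The group $GL(M)$ acts on $\Gamma$ preserving $\omega$, hence it acts on
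$\bar B$. Let $a\mapsto a^{(q)}$ be the automorphism of $\Gamma$ which
sends $\lambda\otimes m$ to $\lambda^q\otimes m$ and fixes $M^*$. The map
$\Phi_0:\lambda t^a\mapsto\lambda^qt^{a^{(q)}}$ preserves both operations
of $\bar B$ and commutes with $GL(M)$. By Galois descent, the elements
fixed by $\gamma\Phi_0$ form a Poisson $k$-algebra $B$ with
$\kk\otimes B=\bar B$ and $\Phi=\gamma\Phi_0$. The maps $\sigma_\mu$
preserve $B$. Put
\[
C=B\otimes H_{q-1},\qquad A=C\otimes H_N.
\]
Denote the generators of $H_{q-1}$ by $y_i',z_i'$ and those of $H_N$ by
$y_i,z_i$. Let $\sigma_\mu$ send $z_i'$ to $z_i'+\mu y_i'$ and fix all
$y_i',y_i,z_i$. Since $\bar A=\bar B\otimes\bar H_{q-1+N}$, the algebra
$A$ is truncated, and Lemma \ref{l2} gives (i).

By Proposition \ref{pr2}, the group generated by $\Aut\bar A$ and $\Phi$
acts additively on $\Lambda\cong M$. Here $\sigma_\mu$ acts as
$\sigma_\mu$ and $\Phi$ acts as $\gamma$. The operator $\sigma_\mu\gamma$
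has $q^2$ fixed vectors if $\mu=0$ and $q$ fixed vectors otherwise. This
proves (iv).

An element $g\in\Aut A$ commutes with $\Phi$, so its action on $M$
commutes with $\gamma$ and preserves $(\gamma-1)M=E^2$. On this space
$\gamma^{p^2}$ is the multiplication by $\zeta$. Therefore $g$ is
$E$-linear there, and its matrix has the form
$\left(\begin{smallmatrix}\alpha&\beta\\0&\alpha\end{smallmatrix}\right)$.
The homomorphism $\chi(g)=\pi(\beta/\alpha)$ satisfies (iii).

We turn to the generators. The element
$s_\mu=\sigma_\mu(z_1'\cdots z_{q-1}')$ is a polynomial of degree $q-1$ in
$\mu$ with linearly independent coefficients. By the Vandermonde
determinant, the $q$ elements $s_\mu$ are linearly independent. For
$b\in B$ the element $\tilde b=\sum_{\mu\in k}\sigma_\mu(b)s_\mu$ is fixed
by all $\sigma_\mu$. By Lemma \ref{l1}, a subalgebra which contains
$H_{q-1}$ and $\tilde b$ also contains $b$. So $C$ is generated by the
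elements $y_i',z_i'$, and $\tilde b$, where $b$ runs over a basis of $B$.
Call these generators $v_1,\ldots,v_m$. Then
$\sigma_\mu(v_j)=v_j+\mu v_j'$, where $v_j'$ is fixed by all $\sigma_\mu$.

Let $N\geq\max(m,3)$, and read the indices of $y_i,z_i$ modulo $N$. Put
\[
r_j=\sum_{i=1}^Ny_{i+j}z_i\quad(1\leq j\leq N),\qquad
Q=(z_1\cdots z_N)^{p-1}.
\]
The elements $r_j$ are linearly independent. We have
$\{r_1,y_i\}=-y_{i+1}$ and $\{r_1,z_i\}=z_{i-1}$, whence
$\{r_1,r_j\}=\{r_1,Q\}=0$. Define
\[
a_1=r_1,\qquad a_2=y_1+Q+\sum_{j=1}^mv_j'r_j,\qquad
a_3=\sum_{j=1}^mv_jr_j.
\]
Let $A'$ be the subalgebra generated by $a_1$ and $a_2$. Applying
$\ad_{a_1}$ repeatedly to $a_2$, we see that $A'$ contains all $y_i$. So
$A'$ is invariant under all $\partial/\partial z_i$. A suitable product of
$N(p-1)-1\geq2$ of these derivatives sends $Q$ to a nonzero multiple of a
given $z_l$, and it kills the other summands of $a_2$. Hence $A'$ contains
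$H_N$, and therefore $\sum v_j'r_j=h(a_1,a_2)$ for some
$h\in P\langle x_1,x_2\rangle$. This gives (ii). By Lemma \ref{l1}, the
subalgebra generated by $A'$ and $a_3$ contains all $v_j$, so it is $A$.
$\Box$

\medskip
Let now $n\geq3$. Denote by $X_N$, $G_N$, and $\Theta_N$ the set of
surjections $P\to A_N$, the group $\Aut A_N$, and the transfer defined by
the homomorphism $\chi$ of Proposition \ref{pr3}. Fix $N$, and define
$\theta\in X_N$ by $\theta(x_i)=a_i$ for $i\leq3$ and $\theta(x_i)=0$ for
$i>3$. Let $T$ be a central variable, and let $\rho_T:P\to P[T]$ be the
homomorphism given by
\[
\rho_T(x_3)=x_3+T^q-T+Th,\qquad \rho_T(x_i)=x_i\quad(i\neq3).
\]
The polynomial $T^q-T+Th$ is additive in $T$, and $\rho_T(h)=h$. Hence
$\rho_S\rho_T=\rho_{S+T}$, where $S$ is another central variable.
Substituting $\lambda\in\kk$ for $T$, we obtain automorphisms
$\rho_\lambda$ of $\bar P$. By (ii),
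\begin{equation}\label{stab}
\theta\rho_\mu=\sigma_\mu\theta\quad\mbox{for }\mu\in k.
\end{equation}

\begin{lm}\label{l3}
Let $\theta'\in X_{N'}$ and $\lambda\in\kk$. If
$\e\theta'=\e\theta\rho_\lambda$, then $N'=N$ and $\theta'\in G_N\theta$.
\end{lm}
\Proof Put $\psi=\theta\rho_\lambda$. Both $\theta'$ and $\psi$ map
$\bar P$ onto simple algebras. So the kernel of each of them is the
largest Poisson ideal on which the function $\e\theta'=\e\psi$ vanishes.
By (i) we get $N'=N$ and $\theta'=g\psi$ with $g\in\Aut\bar A_N$.

The element $\mu=\lambda^q-\lambda=\e\psi(x_3)=\e\theta'(x_3)$ belongs to
$k$. Using (\ref{stab}) we obtain
\[
\Phi\psi\Phi^{-1}=\theta\rho_{\lambda^q}=\theta\rho_\mu\rho_\lambda
=\sigma_\mu\psi.
\]
Since $\Phi\theta'\Phi^{-1}=\theta'$ and $\psi$ is surjective, it follows
that $\Phi g\Phi^{-1}\sigma_\mu=g$, that is,
$g^{-1}\Phi g=\sigma_{-\mu}\Phi$. By (iv), $\mu=0$. Consequently,
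$\lambda\in k$ and $g$ commutes with $\Phi$. Thus $g\in G_N$ and
$\theta'=g\sigma_\lambda\theta$. $\Box$

\begin{lm}\label{l4}
Let $Y$ be a finite subset of $\bigcup_{N'}X_{N'}$ which does not meet
$G_N\theta$. Then there exists $c\in P$ such that $\rho_T(c)=c$,
$\e\theta(c)=1$, and $\e\theta'(c)=0$ for all $\theta'\in Y$.
\end{lm}
\Proof Taking products, we may assume that $Y$ consists of one element
$\theta'$. Put $\xi=\e\theta$ and $\eta=\e\theta'$. The polynomial
$\rho_T(x_3)$ is monic of degree $q$ in $T$. Choose $\lambda\in\kk$ with
$\eta\rho_\lambda(x_3)=0$. By Lemma \ref{l3} we have
$\eta\neq\xi\rho_{-\lambda}$, so $\eta\rho_\lambda(b)\neq\xi(b)$ for some
$b\in P$. The minimal polynomial $m$ of $\eta\rho_\lambda(b)$ over $k$
does not vanish at $\xi(b)\in k$. For $a=m(b)/m(\xi(b))\in P$ we get
\[
\xi(a)=1,\qquad \eta\rho_\lambda(a)=0.
\]

Let $c\in P$ be the determinant of the multiplication by $\rho_T(a)$ on
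the free $P$-module $P[T]/\rho_T(x_3)P[T]$. Then $\rho_S(c)$ is the same
determinant formed over $P[S]$ from $\rho_{S+T}(a)$ and
$\rho_{S+T}(x_3)$. The substitution $T\mapsto T-S$ shows that
$\rho_S(c)=c$.

The value $\eta(c)$ is the product of the values $\eta\rho_\nu(a)$, where
$\nu$ runs over the $q$ roots of the equation $\eta\rho_\nu(x_3)=0$,
counted with multiplicities. The factor with $\nu=\lambda$ is zero. For
$\xi$ the corresponding equation is $\nu^q-\nu=0$. Its roots are the
elements of $k$, and for them $\xi\rho_\nu=\e\sigma_\nu\theta=\xi$ by
(\ref{stab}). Hence $\xi(c)=\xi(a)^q=1$. $\Box$

\section{Differentials}

\hspace*{\parindent}
In this section $k$ is an arbitrary field. Let $K$ be the field of
fractions of $P$. We identify the space of differentials of $K$ over $k$
with $K\otimes L$ by writing
$df=\sum_j(\partial f/\partial e_j)\otimes e_j$. This space is a Lie
algebra over $k$ with respect to the standard bracket (see, for example,
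\cite{Hueb})
\begin{equation}\label{koszul}
[a\,df,b\,dg]_*=ab\,d\{f,g\}+a\{f,b\}\,dg-b\{g,a\}\,df.
\end{equation}
In particular, $[df,dg]_*=d\{f,g\}$. For $\alpha,\beta\in K\otimes L$ and
$a,b\in K$, the difference $[a\alpha,b\beta]_*-ab[\alpha,\beta]_*$ lies in
$K\alpha+K\beta$.

For a field $F\supseteq k$ we grade $F\otimes L$ by the degree in $L$, and
we denote by $\widehat\alpha$ the highest homogeneous part of $\alpha$.
Every two-dimensional subspace has a basis $\alpha,\beta$ with linearly
independent $\widehat\alpha,\widehat\beta$. Let $w_1,w_2,\ldots$ be a
basis of the free Lie algebra of rank two which consists of Lie monomials.

\begin{lm}\label{l5}
Let $\alpha,\beta\in F\otimes L$ have linearly independent highest parts.
Then the elements $w_j(\widehat\alpha,\widehat\beta)$ are linearly
independent over $F$, and they are the highest parts of the elements
$w_j(\alpha,\beta)$. In particular, the degree of a linear combination of
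the $w_j(\alpha,\beta)$ is the largest degree of its nonzero terms. For
$F=K$ this remains true if $w_j(\alpha,\beta)$ is computed with the
bracket (\ref{koszul}).
\end{lm}
\Proof Subalgebras of free Lie algebras over a field are free
\cite{Shirshov,Witt}. So $\widehat\alpha$ and $\widehat\beta$ generate a
free Lie algebra of rank two. They generate it freely, since surjective
endomorphisms of a free Lie algebra of finite rank are injective. This
gives the linear independence. The statement on highest parts follows by
induction on the length of a monomial. The same induction applies to
(\ref{koszul}), because $[\alpha',\beta']_*$ differs from the $K$-bilinear
bracket $[\alpha',\beta']$ by terms of degree less than
$\deg\alpha'+\deg\beta'$. $\Box$

\section{The main results}

\begin{theor}\label{t1}
Let $k$ be a finite field of characteristic $p$ and let $n\geq3$. Then
there is a homomorphism of $\Aut P_n$ onto an infinite elementary abelian
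$p$-group whose kernel contains all tame and all polynomial automorphisms.
\end{theor}
\Proof We first show that the transfers $\Theta_N$ are linearly
independent. Take a finite set $\mathcal N$ of sufficiently large integers
and fix $N\in\mathcal N$. Apply Lemma \ref{l4} to the complement $Y$ of
$G_N\theta$ in $\bigcup_{N'\in\mathcal N}X_{N'}$, and define an
endomorphism $\varphi$ of $P$ by
\begin{equation}\label{wild}
\varphi(x_3)=x_3+c^{pq}-c^p+c^ph,\qquad\varphi(x_i)=x_i\quad(i\neq3).
\end{equation}
Since $c^p$ is central, the substitution $T\mapsto c^p$ is a homomorphism
of Poisson algebras $P[T]\to P$, and $\varphi$ is its composition with
$\rho_T$. Therefore $\varphi(c)=c$. Also $\varphi(h)=h$, so $\varphi^p$ is
the identity and $\varphi$ is an automorphism.

For $\theta'\in Y$ we have $\theta'(c^p)=(\e\theta'(c))^p=0$, and so
$\theta'\varphi=\theta'$. On the other hand, $\theta(c^p)=1$, and so
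$\theta\varphi=\theta\rho_1=\sigma_1\theta$. Formula (\ref{transfer})
gives
\[
\Theta_N(\varphi)=\chi(\sigma_1)=1,\qquad
\Theta_{N'}(\varphi)=0\quad\mbox{for }N'\in\mathcal N,\ N'\neq N.
\]
Thus the homomorphism $(\Theta_N)_N:\Aut P\to\prod_N\F_p$ has an infinite
image. By Proposition \ref{pr1}, it vanishes on tame automorphisms.

Every element of every set $X_N$ kills the polynomials $(x_i^q-x_i)^p$.
Hence the action of a polynomial automorphism $\psi$ on all these sets
depends only on the images of $\psi(x_1),\ldots,\psi(x_n)$ in the finite
ring
\[
k[x_1,\ldots,x_n]/\big((x_1^q-x_1)^p,\ldots,(x_n^q-x_n)^p\big).
\]
So the polynomial automorphisms form a finite subgroup of the image of
$(\Theta_N)_N$. The quotient by this subgroup is the required group.
$\Box$

\begin{co}\label{c1}
Let $k$ be finite and $n\geq3$. Then $\Aut P_n$ is not generated, even as
a normal subgroup, by the tame automorphisms, the polynomial
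automorphisms, and finitely many others. Moreover, $P_n$ has wild
automorphisms which induce the identity on the quotient
$k[x_1,\ldots,x_n]$ of $P_n$ by the ideal generated by all brackets.
\end{co}
\Proof An infinite elementary abelian group is not finitely generated. For
the second statement, take an automorphism outside the kernel in Theorem
\ref{t1} and multiply it by the inverse of the polynomial automorphism
which it induces. $\Box$

\medskip
The automorphism (\ref{wild}) becomes tame after adding one variable, by
the commutator argument of M.\,Smith \cite{Smith}. Indeed, let $\psi_1$ be
the elementary automorphism of $P_{n+1}$ obtained from $\rho_T$ by putting
$T=x_{n+1}^p$, and let $\psi_2$ be $x_{n+1}\mapsto x_{n+1}+c$. Then
$\varphi=\psi_2\psi_1\psi_2^{-1}\psi_1^{-1}$.

We now pass to arbitrary fields. Put $Z=k$ in characteristic zero and
$Z=k[e_1^p,e_2^p,\ldots]$ in characteristic $p$. The elements of $Z$ are
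central. The next theorem contains the tameness theorem of \cite{MLTU}.
Its proof adapts the argument given in \cite[Theorem 3]{MLUField} for
characteristic zero.

\begin{theor}\label{t2}
Let $k$ be any field and let $\varphi$ be an automorphism of $P_2$. Then
$\varphi(x_1),\varphi(x_2)\in Z[x_1,x_2]$ and
$\varphi\{x_1,x_2\}=\lambda\{x_1,x_2\}$ with $\lambda\in k^*$. All
automorphisms of $P_2$ are tame if and only if $k$ has characteristic
zero.
\end{theor}
\Proof Put $f=\varphi(x_1)$, $g=\varphi(x_2)$, and $V=K\,df+K\,dg$. A
$K$-subspace which contains $V$ and is closed under (\ref{koszul})
contains the differentials of all iterated brackets of $f$ and $g$. Since
$f$ and $g$ generate $P_2$, such a subspace is equal to $K\otimes L$.
Subspaces of dimension at most one are closed under (\ref{koszul}), so
$\dim V=2$.

Choose a basis $\alpha,\beta$ of $V$ with independent highest parts, and
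compute the elements $w_j(\alpha,\beta)$ with the bracket (\ref{koszul}).
Their $K$-span is closed under this bracket, so it contains $dx_1$ and
$dx_2$. By Lemma \ref{l5}, two of these elements have degree $1$, that is,
$\deg\alpha=\deg\beta=1$. Consequently,
$\partial f/\partial e_j=\partial g/\partial e_j=0$ for all $j\geq3$. This
means that $f,g\in Z[x_1,x_2]$.

It follows that $\varphi\{x_1,x_2\}=J\{x_1,x_2\}$, where $J$ is the
Jacobian of $f,g$ with respect to $x_1,x_2$. In the same way
$\varphi^{-1}\{x_1,x_2\}=J'\{x_1,x_2\}$. Hence $\varphi(J')J=1$ and
$J\in k^*$.

In characteristic zero both $\varphi$ and $\varphi^{-1}$ preserve
$k[x_1,x_2]$, and $\varphi$ is tame by Jung's theorem \cite{Jung}. In
characteristic $p$ the endomorphism
\[
x_1\mapsto x_1+\{x_1,x_2\}^p,\qquad x_2\mapsto x_2
\]
fixes $\{x_1,x_2\}$, so it is an automorphism of order $p$. It is wild,
since every elementary automorphism of $P_2$ preserves $k[x_1,x_2]$.
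$\Box$

\medskip
In three variables put $w=x_1x_3-\{x_3,x_2\}$ and
\[
\delta:\quad x_1\mapsto x_1+\{x_3,w\},\qquad x_2\mapsto x_2+x_3w,\qquad
x_3\mapsto x_3.
\]
Then $\delta(w)=w$, and replacing $w$ by $-w$ gives the inverse of
$\delta$. This is the wild automorphism of Shestakov and Zhang \cite{SZ}.
We show that it cannot be decomposed even when wild polynomial
automorphisms are allowed as factors. The proof passes to the free Lie
algebra of rank three over $k[s]$, where a wild automorphism of this type
was found in \cite{ANU}.

\begin{theor}\label{t3}
Over any field, $\delta$ does not belong to the subgroup of $\Aut P_3$
generated by the tame and the polynomial automorphisms.
\end{theor}
\Proof Let $R=k[s]$, and let $f\mapsto f^\circ$ be the homomorphism of
associative algebras $P_3\to R$ which sends $x_3$ to $s$ and all other
$e_j$ to $0$. It kills all brackets. So the map
$Df=\sum_j(\partial f/\partial e_j)^\circ e_j$ from $P_3$ to the Lie
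$R$-algebra $R\otimes L$ satisfies
\[
D(fg)=f^\circ Dg+g^\circ Df,\qquad D\{f,g\}=[Df,Dg].
\]
Denote by $V(\varphi)$ the $R$-span of the three elements
$D\varphi(x_i)$. If $\varphi$ is an automorphism, then $V(\varphi)$
generates $R\otimes L$, and so it is a free module of rank three. If
$\psi$ is polynomial, then $V(\varphi\psi)=V(\varphi)$ by the chain rule.
If $\psi$ is elementary, then $V(\varphi\psi)$ is obtained from
$V(\varphi)$ by a move
\[
W\oplus Rv\ \longmapsto\ W\oplus R(v+a),
\]
where $W$ has rank two and $a$ lies in the derived algebra of the
$R$-subalgebra $\langle W\rangle$ generated by $W$.

Suppose that the theorem is false, and take a shortest chain of such moves
$V_0=V(\mathrm{id}),V_1,\ldots,V_m=V(\delta)$. Let $W_i$ and $a_i$ be the
data of the move from $V_{i-1}$ to $V_i$. Then $a_i\neq0$. Also
$W_i\neq W_{i-1}$, since two consecutive moves with the same $W$ combine
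into one.

We claim that $\deg a_i$ is greater than the degree of every element of
$V_{i-1}$. The claim for $i$ implies that $W_i$ is the set of elements of
$V_i$ of nonmaximal degree. Argue by induction. The module $W_i$ contains
an element of maximal degree in $V_{i-1}$. This is clear for $i=1$, and
for $i>1$ it holds because $W_i$ and $W_{i-1}$ are different direct
summands of rank two. Over $k(s)$ choose a basis $\alpha,\beta$ of the
span of $W_i$ with independent highest parts. Lemma \ref{l5} gives
$\deg a_i\geq\deg\alpha+\deg\beta$, which proves the claim.

The module $V(\delta)$ is spanned by $x_3$ and
\[
f_1=x_1+s[x_3,x_1]-[x_3,[x_3,x_2]],\qquad f_2=x_2+s^2x_1-s[x_3,x_2].
\]
Hence $m\geq1$ and $W_m=Rf_2+Rx_3$, and $\widehat{f_1}$ is an $R$-multiple
of $\widehat{a_m}$. By Lemma \ref{l5}, the highest part of an element of
degree $3$ of $\langle W_m\rangle$ is an $R$-multiple of
$[x_3,\widehat{f_2}]=s\widehat{f_1}$. Thus $s$ is invertible in $R$, a
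contradiction. $\Box$

\medskip
Since $P_1=k[x_1]$, Theorems \ref{t1}--\ref{t3} give the following.

\begin{co}\label{c2}
Suppose that $n\leq3$ or that $k$ is finite. Then all automorphisms of
$P_n$ are tame if and only if $n=1$, or $n=2$ and $k$ has characteristic
zero.
\end{co}

Over an infinite field the sum (\ref{transfer}) is no longer finite, and
we do not know whether the hypothesis of Corollary \ref{c2} can be
removed.

\begin{prob}\label{prob1}
Does $P_n$ have wild automorphisms when $n\geq4$ and $k$ is infinite?
\end{prob}

A negative answer for some $n$ and $k$ would imply that all automorphisms
of $k[x_1,\ldots,x_n]$ are tame.

\begin{thebibliography}{99}

\bibitem{ANU} A.\,Alimbaev, R.\,Nauryzbaev, U.\,Umirbaev, On the
automorphisms of a free Lie algebra of rank 3 over an integral domain,
arXiv:2001.00382.

\bibitem{BS} S.\,Bara\'nczuk, T.\,\'Slusarski, Iterated Cartier flux and
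non-finite generation of tame polynomial automorphism groups over finite
fields, arXiv:2608.24638.

\bibitem{Block} R.\,Block, New simple Lie algebras of prime
characteristic, Trans. Amer. Math. Soc., 89 (1958), 421--449.

\bibitem{Cohn} P.\,M.\,Cohn, Subalgebras of free associative algebras,
Proc. London Math. Soc. (3), 14 (1964), 618--632.

\bibitem{Czer} A.\,Czerniakiewicz, Automorphisms of a free associative
algebra of rank 2, I, II, Trans. Amer. Math. Soc., 160 (1971), 393--401;
171 (1972), 309--315.

\bibitem{Hueb} J.\,Huebschmann, Poisson cohomology and quantization,
J. Reine Angew. Math., 408 (1990), 57--113.

\bibitem{Jacobson} N.\,Jacobson, Lie algebras, Interscience, New York,
1962.

\bibitem{Jung} H.\,W.\,E.\,Jung, \"Uber ganze birationale Transformationen
der Ebene, J. Reine Angew. Math., 184 (1942), 161--174.

\bibitem{Kulk} W.\,van der Kulk, On polynomial rings in two variables,
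Nieuw Arch. Wiskunde (3), 1 (1953), 33--41.

\bibitem{Kuroda} S.\,Kuroda, Nagata's conjecture on a polynomial
automorphism in positive characteristic, arXiv:2609.14611.

\bibitem{Makar} L.\,Makar-Limanov, The automorphisms of the free algebra
with two generators, Functional Anal. Appl., 4 (1970), 262--263.

\bibitem{MLS} L.\,Makar-Limanov, I.\,Shestakov, Polynomial and Poisson
dependence in free Poisson algebras and free Poisson fields, J. Algebra,
349 (2012), 372--379.

\bibitem{MLTU} L.\,Makar-Limanov, U.\,Turusbekova, U.\,Umirbaev,
Automorphisms and derivations of free Poisson algebras in two variables,
J. Algebra, 322 (2009), 3318--3330; arXiv:0708.1148.

\bibitem{MLUFrei} L.\,Makar-Limanov, U.\,Umirbaev, The Freiheitssatz for
Poisson algebras, J. Algebra, 328 (2011), 495--503.

\bibitem{MLUField} L.\,Makar-Limanov, U.\,Umirbaev, Free Poisson fields
and their automorphisms, arXiv:1202.4382.

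\bibitem{Maubach1} S.\,Maubach, Polynomial automorphisms over finite
fields, Serdica Math. J., 27 (2001), 343--350.

\bibitem{Maubach2} S.\,Maubach, A problem on polynomial maps over finite
fields, arXiv:0802.0630.

\bibitem{MW} S.\,Maubach, R.\,Willems, Polynomial automorphisms over
finite fields: Mimicking non-tame and tame maps by the Derksen group,
arXiv:0912.3387.

\bibitem{SU} I.\,P.\,Shestakov, U.\,U.\,Umirbaev, The tame and the wild
automorphisms of polynomial rings in three variables, J. Amer. Math. Soc.,
17 (2004), 197--227.

\bibitem{SZ} I.\,Shestakov, Z.\,Zhang, An Anick type wild automorphism of
free Poisson algebras, arXiv:2407.04919.

\bibitem{Shirshov} A.\,I.\,Shirshov, Subalgebras of free Lie algebras,
Mat. Sbornik, 33 (1953), 441--452.

\bibitem{Skryabin} S.\,M.\,Skryabin, Classification of Hamiltonian forms
over divided power algebras, Mat. Sbornik, 181 (1990), 114--133.

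\bibitem{Smith} M.\,K.\,Smith, Stably tame automorphisms, J. Pure Appl.
Algebra, 58 (1989), 209--212.

\bibitem{UAnick} U.\,U.\,Umirbaev, The Anick automorphism of free
associative algebras, J. Reine Angew. Math., 605 (2007), 165--178.

\bibitem{UEnv} U.\,Umirbaev, Universal enveloping algebras and universal
derivations of Poisson algebras, J. Algebra, 354 (2012), 77--94.

\bibitem{UMet2} U.\,Umirbaev, Automorphisms of free metabelian Lie
algebras, II, arXiv:2610.21954.

\bibitem{UMet} U.\,Umirbaev, Wild automorphisms of free metabelian Lie and
associative algebras, arXiv:2611.38290.

\bibitem{Witt} E.\,Witt, Die Unterringe der freien Lieschen Ringe,
Math. Z., 64 (1956), 195--216.

\end{thebibliography}
\end{document}
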